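\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of sharp asymptotic formulas for the Dirac system and
for the Sturm--Liouville problem with a singular potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Dirac system on $[0,1]$ with a spectral parameter in a
horizontal strip. We show that the asymptotic formulas of Gomilko and
Rzepnicki for this system and for its perturbations follow from one
integration by parts and Gronwall's inequality. No transformation operator
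or infinite series is needed, and integrable coefficients suffice. The same
estimate gives their formulas for the eigenfunctions of Sturm--Liouville
operators with potentials from $W_2^{-1}[0,1]$, with remainders summable in
the uniform norm.
\end{abstract}

\noindent\textbf{Keywords:} Dirac system, Sturm--Liouville problem, singular
potential, eigenfunction asymptotics.\\
\textbf{MSC 2010:} 34L20, 34E10.

\section{Introduction}

When the potential of a Sturm--Liouville operator is a distribution, an
asymptotic formula for the eigenfunctions needs several terms before its
remainders become summable. Gomilko and Rzepnicki \cite{GR} obtained such a
formula by first sharpening the known asymptotics for the Dirac system. Our
purpose is to prove their main results by a shorter argument. We treat the
Dirac system first and then turn to the Sturm--Liouville problem.

Let $\sigma_1,\sigma_2$ be complex-valued integrable functions, and put
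\[
J_0=\begin{bmatrix}1&0\\0&-1\end{bmatrix},\qquad
J(x)=\begin{bmatrix}0&\sigma_1(x)\\ \sigma_2(x)&0\end{bmatrix},\qquad
A_\mu=i\mu J_0 .
\]
We study the absolutely continuous matrix solutions on $[0,1]$ of
\begin{equation}\label{dirac}
D'+JD=A_\mu D,\qquad D(0)=I,
\end{equation}
and, for an integrable matrix $P$ and $\mu\neq0$, of
\begin{equation}\label{pdirac}
\tilde D'+J\tilde D=A_\mu\tilde D+\mu^{-1}P\tilde D,\qquad \tilde D(0)=I.
\end{equation}
The parameter $\mu$ lies in the strip
$P_d=\{\mu\in\mathbb C:|\operatorname{Im}\mu|\le d\}$.

Savchuk and Shkalikov \cite{SS14} estimated the deviation from the leading
term by means of the Pr\"ufer substitution. The finer formulas of \cite{GR},
for $\sigma_j\in L_2$, rest on a transformation operator in the spirit of
\cite{Mar}. Its kernel is constructed as a Neumann series, and the oscillatory
integral of every term is estimated by induction. Problem \eqref{pdirac} is
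then treated by a second series, which involves $D^{-1}$. The kernel method was
extended to $L_p$, $1\le p<2$, in \cite{Rz}. The later paper \cite{GR25} allows
$\mu$ in a half-plane, which we do not consider. It uses Neumann series for the
integral equations of a two-point problem.

Our method is to write down the approximation and substitute it into the
equation. After the free evolution is removed, \eqref{dirac} reads $U'=KU$. If
$U_j=\int_0^xKU_{j-1}$, $U_0=I$, then $I+U_1+U_2+U_3$ satisfies this equation
up to the error $-KU_3$. The identity
\begin{equation}\label{key}
U_3(x)=U_1(x)U_2(x)-\int_0^xU_1KU_1\,dt
\end{equation}
shows that the integral of this error is quadratic in the small function
$U_1$, and Gronwall's inequality completes the proof. One more term in the
approximation takes care of an arbitrary integrable perturbation. This gives
Theorems \ref{thD} and \ref{thP}, which contain Lemma 2.4 and Theorem 3.2
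of \cite{GR}.

The application concerns the problem
\begin{equation}\label{sl}
y''+qy+\lambda y=0,\qquad y(0)=y(1)=0,\qquad q=\sigma',\quad\sigma\in L_2.
\end{equation}
Its eigenvalues $\lambda_n=\mu_n^2$ and eigenfunctions were studied in
\cite{SS03,HM,Sav}. In \cite[Theorem 5.2]{GR} the eigenfunctions are expanded
with remainders satisfying $\sum_n\max_x|\psi_n(x)|<\infty$. That proof inserts
the refined eigenvalue asymptotics of \cite{SS03} into a long formula for the
solution and expands each term around $\pi n$. We instead treat $\mu_n-\pi n$ as
part of the perturbation. Then only ordinary Fourier coefficients occur, and
nothing has to be re-expanded. The only spectral fact we import is
$\mu_n-\pi n\to0$. The refined eigenvalue asymptotics comes out of the same
computation (Theorem \ref{thE}).

Several ingredients are due to others. Identity \eqref{key} appears, written for
the kernels of the Dirac system, in \cite[Proposition 6.1]{GR}, and it is used
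for the fourth-order term in \cite[Lemma 6.2]{GR}. The Cauchy--Schwarz step in
our Lemma \ref{iter} has a counterpart in \cite[Section 2]{GR25}. Correcting an
oscillatory system by a primitive of its coefficient is a classical device; see
Harris and Lutz \cite{HL}. Our contribution is the observation that this one
estimate, applied to an approximate solution, makes the rest of the
construction unnecessary, together with the treatment of $\mu_n-\pi n$ just
described.

Sections 2 and 3 deal with \eqref{dirac} and \eqref{pdirac}. Section 4 gives
the solutions of the Sturm--Liouville equation, and Section 5 the
eigenfunctions. The Appendix checks that our eigenfunction formula implies the
longer one displayed in \cite{GR}. Statement numbers in \cite{GR} refer to its
arXiv text of August 2018. That text has some misprints, and we point out those
that affect the comparison.

All function spaces are taken over $[0,1]$. For a matrix $Q$ we use the
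submultiplicative norm $|Q|=\sum_{j,k}|Q_{jk}|$. For a matrix function we write
$\|Q\|_{L_1}=\int_0^1|Q|\,dx$ and $\|Q\|_C=\sum_{j,k}\max_x|Q_{jk}(x)|$.

\section{The Cauchy problem for the Dirac system}

We begin with two lemmas which use no special structure of the system. For an
integrable matrix function $K$, let
\begin{equation}\label{Uj}
U_0=I,\qquad U_j(x)=\int_0^xKU_{j-1}\,dt,\quad j=1,2,3,
\end{equation}
\[
\kappa=\int_0^1|K|\,dt,\qquad
\eps=\int_0^1|K||U_1|\,dt,\qquad
\eta=\int_0^1|K||U_1|^2\,dt .
\]

\begin{lemma}\label{iter}
We have $\eps^2\le\kappa\eta$ and, on $[0,1]$,
\[
|U_1|\le\kappa,\qquad |U_2|\le\eps,\qquad |U_3|\le\kappa\eps,\qquad
|U_3|\le\eps|U_1|+\eta .
\]
Moreover, $\|KU_3\|_{L_1}\le2\kappa\eta$.
\end{lemma}

\begin{proof}
The bound on $\eps^2$ is the Cauchy--Schwarz inequality, and the next three
bounds follow from \eqref{Uj}. Integrating $(U_1U_2)'=KU_2+U_1KU_1$ gives
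\eqref{key}, whence $|U_3|\le\eps|U_1|+\eta$. Therefore
$\|KU_3\|_{L_1}\le\eps^2+\kappa\eta\le2\kappa\eta$.
\end{proof}

\begin{lemma}\label{gron}
Let $L$ be integrable, $U'=LU$, and let $V$ be absolutely continuous with
$V(0)=U(0)$. Then
\[
\|U-V\|_C\le e^{\|L\|_{L_1}}\|V'-LV\|_{L_1}.
\]
\end{lemma}

\begin{proof}
Put $r(x)=\int_0^x|U'-V'|\,dt$. Then $|U-V|\le r$ and $\|U-V\|_C\le r(1)$.
Since $U'-V'=L(U-V)-(V'-LV)$, we have
$r(x)\le\|V'-LV\|_{L_1}+\int_0^x|L|r\,dt$. Apply Gronwall's inequality.
\end{proof}

We return to \eqref{dirac}. As in \cite{GR}, put
$\sigma_0=|\sigma_1|+|\sigma_2|$, $l_1=\|\sigma_0\|_{L_1}$, and
\[
\gamma_0(x,\mu)=\sum_{j=1}^2\sum_\pm
\Big|\int_0^xe^{\pm2i\mu t}\sigma_j(t)\,dt\Big|,\qquad
\gamma_1(\mu)=\int_0^1\sigma_0(x)\gamma_0^2(x,\mu)\,dx .
\]
Since $J$ anticommutes with $A_\mu$, the matrix $U=e^{-xA_\mu}D$ satisfies
$U'=KU$ with
\begin{equation}\label{K}
K(x)=-e^{-2xA_\mu}J(x)
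=-\begin{bmatrix}0&e^{-2i\mu x}\sigma_1(x)\\ e^{2i\mu x}\sigma_2(x)&0\end{bmatrix}.
\end{equation}
For $\mu\in P_d$ this gives
\begin{equation}\label{Kb}
\kappa\le e^{2d}l_1,\qquad |U_1(x)|\le\gamma_0(x,\mu),\qquad
\eta\le e^{2d}\gamma_1(\mu).
\end{equation}

To express the result in the notation of \cite{GR}, we write the iterates as
\begin{equation}\label{ker}
U_j(x)=\int_0^xe^{-2tA_\mu}J_j(x,t)\,dt,\qquad j=1,2,3,
\end{equation}
where
\[
J_1(x,t)=-J(t),\qquad J_{j+1}(x,t)=-\int_t^xJ(s)J_j(s,s-t)\,ds .
\]
Indeed, if \eqref{ker} holds for $j$, then anticommutation gives
\[
U_{j+1}(x)=-\int_0^x\!\int_0^se^{-2(s-\xi)A_\mu}J(s)J_j(s,\xi)\,d\xi\,ds,
\]
and we substitute $t=s-\xi$. Fubini's theorem applies because
$\int_0^x|J_j(x,t)|\,dt\le l_1^j$. With $N=J_2+J_3$, define
\begin{align*}
D_0(x,\mu)&=e^{xA_\mu}U_1(x)=-\int_0^xe^{(x-2t)A_\mu}J(t)\,dt,\\
D^{(0)}(x,\mu)&=e^{xA_\mu}(U_1+U_2+U_3)(x)
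=D_0(x,\mu)+\int_0^xe^{(x-2t)A_\mu}N(x,t)\,dt .
\end{align*}

\begin{theorem}\label{thD}
If $\sigma_1,\sigma_2\in L_1$ and $\mu\in P_d$, then
\[
\|D-e^{xA_\mu}-D^{(0)}\|_C\le2e^{5d}\exp(e^{2d}l_1)\,l_1\gamma_1(\mu).
\]
\end{theorem}

\begin{proof}
The matrix $V=I+U_1+U_2+U_3$ satisfies $V'-KV=-KU_3$. By Lemmas \ref{iter} and
\ref{gron}, $\|U-V\|_C\le2\kappa\eta e^\kappa$. Multiplication by $e^{xA_\mu}$
increases the norm by a factor of at most $e^d$. Now use \eqref{Kb}.
\end{proof}

\begin{remark}
Lemma 2.4 of \cite{GR} is this estimate for $\sigma_j\in L_2$, with the same
constant and with an additional nonnegative term beside $l_1\gamma_1$. In that
case $\eps\le e^{2d}\|\sigma_0\|_{L_2}\|\gamma_0\|_{L_2}$ and
$\eta\le\kappa\eps$. So $U_2$, $U_3$ and the remainder are all
$O(\|\gamma_0\|_{L_2})$, while $|D_0|\le e^d\gamma_0$. This gives the shorter
formulas of \cite[Corollary 2.5]{GR}.

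In Sections 2 and 3 of \cite{GR}, the term containing $J(t)$ is printed with a
plus sign. The minus sign is the correct one, as the example $\mu=0$, $J$
constant, $D=e^{-xJ}$ shows.
\end{remark}

\section{The perturbed system}

We now add an arbitrary integrable matrix $H$ to $K$. The quantities
$U_j,\kappa,\eps,\eta$ are still formed from $K$ alone. Put
\[
G(x)=\int_0^xH\,dt,\qquad h=\int_0^1|H|\,dt,\qquad k=\int_0^1|H||U_1|\,dt,
\]
\begin{equation}\label{V}
V=I+U_1+U_2+U_3+(I+U_1)G .
\end{equation}

\begin{lemma}\label{main}
If $U'=(K+H)U$ and $U(0)=I$, then
\[
\|U-V\|_C\le(2+\kappa)^2e^{\kappa+h}(\eta+k+h^2).
\]
\end{lemma}

\begin{proof}
We have $V'=K(I+U_1+U_2+G)+(I+U_1)H$, so
\[
V'-(K+H)V=-KU_3-KU_1G+U_1H-H(V-I).
\]
By Lemma \ref{iter}, $|V-I|\le|U_1|+(1+\kappa)(\eps+h)$. Hence the $L_1$-norms
of the four terms on the right are at most
\[
2\kappa\eta,\qquad \eps h,\qquad k,\qquad k+(1+\kappa)(\eps+h)h .
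\]
Since $2\eps h\le\kappa\eta+h^2$, their sum is at most
$(2+\kappa)^2(\eta+k+h^2)$. Apply Lemma \ref{gron} with $L=K+H$.
\end{proof}

Let $k_P(\mu)=\int_0^1|P(x)|\gamma_0(x,\mu)\,dx$.

\begin{theorem}\label{thP}
Let $\sigma_1,\sigma_2$ and $P$ be integrable, $\mu\in P_d\setminus\{0\}$ and
$|\mu|\ge\|P\|_{L_1}$. Then the solution of \eqref{pdirac} is
\[
\tilde D=e^{xA_\mu}+D^{(0)}
+\frac1\mu\big(e^{xA_\mu}+D_0\big)\int_0^xe^{-tA_\mu}P(t)e^{tA_\mu}\,dt
+\mathcal R_0,
\]
where
\[
\|\mathcal R_0\|_C\le c\big(\gamma_1(\mu)+|\mu|^{-1}k_P(\mu)+|\mu|^{-2}\big).
\]
The constant $c$ depends only on $d$ and on upper bounds for $l_1$ and
$\|P\|_{L_1}$.
\end{theorem}

\begin{proof}
The matrix $U=e^{-xA_\mu}\tilde D$ solves $U'=(K+H)U$, with $K$ from \eqref{K}
and $H=\mu^{-1}e^{-xA_\mu}Pe^{xA_\mu}$. Thus $\mathcal R_0=e^{xA_\mu}(U-V)$.
Since $|H|\le e^{2d}|P|/|\mu|$, we have
\[
h\le e^{2d}\|P\|_{L_1}/|\mu|\le e^{2d},\qquad k\le e^{2d}k_P(\mu)/|\mu| .
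\]
The claim follows from Lemma \ref{main} and \eqref{Kb}.
\end{proof}

This contains \cite[Theorem 3.2]{GR}. There $\sigma_j\in L_2$, the lower bound
on $|\mu|$ is larger, and the remainder estimate has one more term.

\section{Solutions of the Sturm--Liouville equation with a singular potential}

Let $\sigma\in L_2$ be complex-valued. Following \cite{SS03}, we understand the
equation $y''+\sigma'y+\mu^2y=0$ as the system
\begin{equation}\label{quasi}
y'=y^{[1]}-\sigma y,\qquad (y^{[1]})'=\sigma y^{[1]}-(\mu^2+\sigma^2)y
\end{equation}
for absolutely continuous $y$ and $y^{[1]}$. For $\mu\ne0$, the column
$Y=(\mu y,y^{[1]})^T$ satisfies
\[
Y'=(\mu\Omega-\sigma J_0-\mu^{-1}\sigma^2E)Y,\qquad
\Omega=\begin{bmatrix}0&1\\-1&0\end{bmatrix},\quad
E=\begin{bmatrix}0&0\\1&0\end{bmatrix}.
\]
In the basis $(1,i)^T,(1,-i)^T$ this is the system \eqref{pdirac} used in
\cite{GR}, with $\sigma_1=\sigma_2=\sigma$. We define $\gamma_0$ for this choice
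of $\sigma_j$, but keep the present basis, which produces sines and cosines
directly.

We remove the free evolution at a frequency $\nu$ that need not equal $\mu$.
Note that $e^{\theta\Omega}=I\cos\theta+\Omega\sin\theta$ and
$J_0\Omega=-\Omega J_0$. Hence $Y=e^{\nu x\Omega}U\,Y(0)$, where $U'=(K+H)U$,
$U(0)=I$, and
\begin{align*}
K&=-\sigma e^{-2\nu x\Omega}J_0
=\sigma\begin{bmatrix}-\cos2\nu x&-\sin2\nu x\\-\sin2\nu x&\cos2\nu x\end{bmatrix},\\
H&=(\mu-\nu)\Omega+\frac{\sigma^2}{2\mu}
\begin{bmatrix}\sin2\nu x&1-\cos2\nu x\\-1-\cos2\nu x&-\sin2\nu x\end{bmatrix}.
\end{align*}
Put
\[
\tilde\sigma(x,t)=\int_t^x\sigma(s)\sigma(s-t)\,ds,\qquad
N_\sigma(x,t)=\int_t^x\sigma(s)\tilde\sigma(s,s-t)\,ds,
\]
and introduce the following functions of $x$, which also depend on $\nu$:
\begin{align*}
\alpha&=\int_0^x\sigma(t)\cos2\nu t\,dt,&
\alpha_3&=\int_0^xN_\sigma(x,t)\cos2\nu t\,dt,\\
\beta&=\int_0^x\sigma(t)\sin2\nu t\,dt,&
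\beta_3&=\int_0^xN_\sigma(x,t)\sin2\nu t\,dt,\\
w&=\int_0^x\sigma(t)\beta(t)\cos2\nu t\,dt.
\end{align*}
Then
\begin{equation}\label{U123}
\begin{gathered}
U_1=\begin{bmatrix}-\alpha&-\beta\\-\beta&\alpha\end{bmatrix},\qquad
U_3=\begin{bmatrix}-\alpha_3&-\beta_3\\-\beta_3&\alpha_3\end{bmatrix},\\
U_2=\tfrac12(\alpha^2+\beta^2)I+(2w-\alpha\beta)\Omega .
\end{gathered}
\end{equation}
The formula for $U_2$ follows from
$KU_1=(\alpha'\alpha+\beta'\beta)I+(\alpha'\beta-\beta'\alpha)\Omega$. For
$U_3$, use \eqref{ker} with $\nu\Omega$ and $\sigma J_0$ in place of $A_\mu$ and
$J$. Its derivation required only anticommutation, and now $J_3=-N_\sigma J_0$.

\begin{theorem}\label{thS}
Let $\nu\in P_d$, $\mu\ne0$, $|\mu-\nu|\le1$ and $|\mu|\ge\|\sigma\|_{L_2}^2$.
Let $V$ be given by \eqref{V} with the above $K$ and $H$. Then every solution
of \eqref{quasi} satisfies
\[
Y(x)=e^{\nu x\Omega}\big(V(x)+R(x)\big)Y(0),\qquad
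\|R\|_C\le c\,\rho(\mu,\nu),
\]
where $c$ depends only on $d$ and $\|\sigma\|_{L_2}$, and
\begin{align*}
\rho(\mu,\nu)={}&\int_0^1|\sigma|\,\gamma_0^2(x,\nu)\,dx
+\int_0^1\Big(|\mu-\nu|+\frac{|\sigma|^2}{|\mu|}\Big)\gamma_0(x,\nu)\,dx\\
&+|\mu-\nu|^2+|\mu|^{-2}.
\end{align*}
\end{theorem}

\begin{proof}
Apply Lemma \ref{main} with the bounds $|K|\le4e^{2d}|\sigma|$,
$|H|\le2|\mu-\nu|+3e^{2d}|\sigma|^2/|\mu|$ and
$|U_1|=2(|\alpha|+|\beta|)\le\gamma_0(x,\nu)$.
\end{proof}

Reading off the second column of $V$, we obtain the next statement.

\begin{corollary}\label{corS}
If, in addition, $y(0)=0$ and $y^{[1]}(0)=1$, then
\[
\mu y=a\sin\nu x+b\cos\nu x,\qquad y^{[1]}=a\cos\nu x-b\sin\nu x,
\]
where, uniformly in $x$,
\begin{align*}
a&=1+\alpha+\tfrac12(\alpha^2+\beta^2)+\alpha_3-\beta g_1+(1+\alpha)g_2
+O(\rho(\mu,\nu)),\\
b&=-\beta+2w-\alpha\beta-\beta_3+(1-\alpha)g_1-\beta g_2+O(\rho(\mu,\nu)),
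\end{align*}
\[
g_1=(\mu-\nu)x+\frac1{2\mu}\int_0^x\sigma^2(1-\cos2\nu t)\,dt,\qquad
g_2=-\frac1{2\mu}\int_0^x\sigma^2\sin2\nu t\,dt .
\]
\end{corollary}

The choice $\nu=\mu$ gives \cite[Theorem 4.1]{GR}, written in the present
basis, and \cite[Corollary 4.2]{GR}. In the latter, the factor
$\cos(2\mu(x-s))$ should read $\cos(\mu(x-2s))$.

\section{The Dirichlet spectral problem}

We use the following standard localization of the spectrum; see \cite{SS03} or
\cite[Theorem 1.1]{HM}, where more is proved.

\begin{theorem}\label{loc}
For complex-valued $\sigma\in L_2$, the eigenvalues of \eqref{sl}, repeated
according to algebraic multiplicity, can be numbered as $\lambda_n=\mu_n^2$,
$n\ge1$, with $\mu_n-\pi n\to0$.
\end{theorem}

Let $y_n$ be the eigenfunction for $\lambda_n$ with $y_n^{[1]}(0)=1$. From now
on, $\alpha,\beta,w,\alpha_3,\beta_3$ and the quantities of Lemma \ref{iter}
are taken at $\nu=\pi n$. Define
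\begin{align*}
\mu_{0,n}&=\beta(1)-2w(1)-\frac1{2\pi n}\int_0^1\sigma^2(1-\cos2\pi nt)\,dt,\\
a_{0,n}&=1+\alpha-\frac1{2\pi n}\int_0^x\sigma^2\sin2\pi nt\,dt,\\
b_{0,n}&=\mu_{0,n}x-\beta+2w+\frac1{2\pi n}\int_0^x\sigma^2(1-\cos2\pi nt)\,dt,\\
a_{1,n}&=\tfrac12(\alpha^2+\beta^2)+\alpha_3-\mu_{0,n}x\beta,\\
b_{1,n}&=-\alpha\beta-\beta_3-\mu_{0,n}x\alpha .
\end{align*}
The number $\mu_{0,n}$ is the one in \cite{GR}, and $a_{0,n},b_{0,n}$ are the
coefficients of $\sin\pi nx$ and $\cos\pi nx$ in the function $y_{0,n}$ of that
paper. Note that $b_{0,n}(1)=0$.

\begin{theorem}\label{thE}
We have $\sum_n|\mu_n-\pi n-\mu_{0,n}|<\infty$ and
\begin{align*}
\pi n\,y_n&=(a_{0,n}+a_{1,n})\sin\pi nx+(b_{0,n}+b_{1,n})\cos\pi nx+\psi_{1,n},\\
y_n^{[1]}&=(a_{0,n}+a_{1,n})\cos\pi nx-(b_{0,n}+b_{1,n})\sin\pi nx+\psi_{2,n},
\end{align*}
where
\[
\sum_{n=1}^\infty\max_{x\in[0,1]}|\psi_{j,n}(x)|<\infty,\qquad j=1,2 .
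\]
\end{theorem}

\begin{proof}
It suffices to consider large $n$. All $O$-terms are uniform in $x$ and $n$.
Put $\delta_n=\mu_n-\pi n$, and define $\omega_n>0$ by
\[
\omega_n^2=n^{-3/2}+\gamma_0^2(1,\pi n)
+\int_0^1(1+|\sigma|^2)\gamma_0^2(x,\pi n)\,dx .
\]
Bessel's inequality gives $\sum_n\gamma_0^2(x,\pi n)\le8\|\sigma\|_{L_2}^2$ for
each fixed $x$. Hence $\sum_n\omega_n^2<\infty$. From the definitions and the
Cauchy--Schwarz inequality,
\begin{equation}\label{small}
\begin{gathered}
\eps,\ w,\ \alpha(1),\ \beta(1),\ n^{-1},\ \mu_{0,n}=O(\omega_n),\\
\eta=O(\omega_n^2),\qquad \rho(\mu_n,\pi n)=O(\omega_n^2+\delta_n^2).
\end{gathered}
\end{equation}
The function $|U_1|$ is absolutely continuous, vanishes at $0$, and has
derivative at most $|K|$. Therefore
\begin{equation}\label{powers}
|U_1|^2\le2\eps,\qquad |U_1|^3\le3\eta .
\end{equation}
In particular, $n^{-1}|U_1|\le|U_1|^3+n^{-3/2}=O(\omega_n^2)$.

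Apply Corollary \ref{corS} with $\mu=\mu_n$ and $\nu=\pi n$. By the last bound,
the products of $\alpha$ and $\beta$ with the integral terms of $g_1,g_2$ are
$O(\omega_n^2)$. Also $\mu_n^{-1}=(\pi n)^{-1}+O(n^{-2})$. With
$r_n=\delta_n-\mu_{0,n}$ we thus get
\begin{equation}\label{ab}
\begin{aligned}
a&=a_{0,n}+a_{1,n}-r_nx\beta+O(\omega_n^2+\delta_n^2),\\
b&=b_{0,n}+b_{1,n}+r_nx(1-\alpha)+O(\omega_n^2+\delta_n^2).
\end{aligned}
\end{equation}

The condition $y_n(1)=0$ means that $b(1)=0$. By Lemma \ref{iter},
$|\beta_3(1)|\le\eps|U_1(1)|+\eta$, so \eqref{small} gives
$b_{1,n}(1)=O(\omega_n^2)$. Since $b_{0,n}(1)=0$ and $\alpha(1)\to0$, the second
line of \eqref{ab} at $x=1$ yields
\[
r_n=O(\omega_n^2+\delta_n^2)=O(\omega_n^2+r_n^2).
\]
Theorem \ref{loc} implies $r_n\to0$. Hence $r_n=O(\omega_n^2)$ and
$\delta_n=O(\omega_n)$, and \eqref{ab} becomes
\[
a=a_{0,n}+a_{1,n}+O(\omega_n^2),\qquad b=b_{0,n}+b_{1,n}+O(\omega_n^2).
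\]
Finally, $\mu_ny_n$ is uniformly bounded, so
$\pi ny_n-\mu_ny_n=O(|\delta_n|/n)=O(\omega_n^2)$. Thus
$\psi_{j,n}=O(\omega_n^2)$.
\end{proof}

\section{Appendix}

Theorem 5.2 of \cite{GR} is the eigenfunction formula of Theorem \ref{thE} with
longer expressions $A_n,B_n$ in place of $a_{1,n},b_{1,n}$. We check here that
the difference is summable in the uniform norm. Let
$\alpha^*,\beta^*,\alpha_3^*,\beta_3^*$ be defined as
$\alpha,\beta,\alpha_3,\beta_3$, with an extra factor $t$ in the integrand.
Then
\begin{align*}
A_n={}&\tfrac12(\alpha^2+\beta^2)+\alpha_3-\mu_{0,n}(2\beta^*+\beta_3^*)
+\mu_{0,n}x(\beta-2w+\alpha\beta+\beta_3),\\
B_n={}&-\alpha\beta-\beta_3
+\mu_{0,n}x\big(\alpha+\tfrac12(\alpha^2+\beta^2)+\alpha_3\big)\\
&+\mu_{0,n}(2\theta\alpha^*+2\alpha\alpha^*+2\beta\beta^*-\alpha_3^*).
\end{align*}
The proof in \cite{GR} gives $\theta=-1$, because this term comes from
expanding $-\int_0^x\sigma\sin2\mu_nt\,dt$ around $\pi n$. The statement there
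is misprinted with $\theta=+1$.

\begin{proposition}\label{cmp}
Uniformly in $x$,
\[
A_n=a_{1,n}+O(\omega_n^2),\qquad
B_n=b_{1,n}+2(1+\theta)\mu_{0,n}x\alpha+O(\omega_n^2).
\]
Hence Theorem \ref{thE} implies \cite[Theorem 5.2]{GR} with $\theta=-1$.
\end{proposition}

\begin{proof}
Since $\mu_{0,n}=O(\omega_n)$, its coefficients are needed only up to
$O(\omega_n)$. Integration by parts gives
$\alpha^*=x\alpha-\int_0^x\alpha\,dt=x\alpha+O(\omega_n)$, and likewise
$\beta^*=x\beta+O(\omega_n)$. By \eqref{small}, \eqref{powers} and Lemma
\ref{iter}, the functions $w,\alpha_3,\beta_3$ and all products of two of
$\alpha,\beta,\alpha^*,\beta^*$ are $O(\omega_n)$.

It remains to show the same for $\alpha_3^*$ and $\beta_3^*$. By the definition
of $N_\sigma$,
\[
\alpha_3^*\pm i\beta_3^*=\int_{0<t_1<t_2<t_3<x}
t\,e^{\pm2\pi int}\sigma(t_1)\sigma(t_2)\sigma(t_3)\,dt_1dt_2dt_3,
\qquad t=t_3-t_2+t_1 .
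\]
With $f=\alpha\pm i\beta$, the integral in $t_1$ contains the factor
\[
\int_0^{t_2}(t_3-t_2+t_1)f'(t_1)\,dt_1=t_3f(t_2)-\int_0^{t_2}f\,dt_1 .
\]
So the triple integral is at most
$\|\sigma\|_{L_1}\big(\|\sigma f\|_{L_1}+\|\sigma\|_{L_1}\|f\|_{L_1}\big)
=O(\omega_n)$ in modulus. Substituting these bounds into $A_n$ and $B_n$ proves
the claim.
\end{proof}

Even the misprinted version is true, though for a deeper reason which is not
needed anywhere else in this paper. The Carleson--Hunt theorem
\cite[Ch.~6]{Gra} states that for $f\in L_2(\mathbb R)$ the function
\[
m(\xi)=\sup_{r>0}\Big|\int_{-r}^re^{i\xi t}f(t)\,dt\Big|
\]
belongs to $L_2(\mathbb R)$.

\begin{proposition}
The sequences $\max_x|\mu_{0,n}\alpha|$, $\max_x|a_{1,n}|$ and
$\max_x|b_{1,n}|$ are summable. Consequently, \cite[Theorem 5.2]{GR} also holds
with $\theta=+1$, and Theorem \ref{thE} remains true if $a_{1,n}$ and $b_{1,n}$
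are omitted.
\end{proposition}

\begin{proof}
Take $f=\sigma$, extended by zero. Integration by parts gives
$m(\xi)\le2m(\xi')$ for $|\xi-\xi'|\le1$. Hence
$\sum_{n\in\mathbb Z}m^2(2\pi n)\le4\|m\|_{L_2(\mathbb R)}^2$, and so
$m_n=\max_x|U_1|$ is square summable. By \eqref{small} and the bound
$|U_3|\le\eps|U_1|+\eta$, all three sequences are $O(m_n^2+\omega_n^2)$.
\end{proof}

The last assertion of this proposition is not new. For normalized
eigenfunctions it is stated by Savchuk \cite[Theorem 1]{Sav}, whose argument
also relies on the square summability of such maxima.

\end{document}
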